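\documentclass[amsmath,amssymb,aps,prd,preprint]{revtex4-1}

\begin{document}

\title{Traversable wormholes with Wyman's mass and scalar charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When its scalar field is of phantom type and its mass exceeds its scalar charge, Wyman's solution has a throat. This throat was found to be unfit for human travel, and the region behind it ends in a naked singularity. In this paper, we remove both defects without changing the field equations, the mass or the charge. We construct exact static solutions with two asymptotically flat ends in which a wormhole is in equilibrium with a black hole. They are analytic on and outside the horizon and have no struts. For every value $S>1$ of Wyman's parameter, and for masses that range over ten orders of magnitude, the throat can be crossed within the Morris-Thorne limits for human beings. We also prove that a static axisymmetric wormhole of this theory, with the topology of Wyman's, can hold at most two nondegenerate black holes, and we find all the solutions that hold one or two.
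\end{abstract}

\maketitle

\section{Introduction}

A wormhole can serve as a passage only if it has a throat, if there is a regular region on the other side, and if the crossing is short and gentle enough for the traveler. Morris and Thorne turned these demands into a list of conditions \cite{MT}, and Hochberg and Visser gave a definition of throat that does not rely on any spatial symmetry \cite{HV}. Since the null energy condition has to be violated, the simplest source one can try is a massless scalar field with negative kinetic energy. The best known solution of this theory is the Ellis-Bronnikov wormhole \cite{Ellis,Bronnikov}, whose scalar charge $q$ is larger than the modulus of its mass $M$.

In the opposite range, $0<q<M$, the static spherical solution is Wyman's \cite{Fisher,Wyman}, with parameter $S>1$. Formiga and Almeida showed that it contains a Hochberg-Visser throat, and that the trip they analyzed cannot meet the conditions for human travel for any $M$ and $S$ \cite{FA}. They left open whether the far side might be regular when $S\geq2$. Mart\'inez and Nozawa found that it always ends in a naked curvature singularity \cite{MN}. Giving up spherical symmetry is not enough to cure this, because Yazadjiev proved that a complete static solution with two asymptotically flat ends and no horizon must have $M^2<q^2$ \cite{Yazadjiev}.

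Solutions with several bodies have also been considered. Superpositions of phantom wormholes \cite{EKS} turn out to have struts in some of their sheets \cite{Clement16,GV}. A recent stationary vacuum wormhole carries two antipodal black holes, but it has a naked ring singularity \cite{Clement26}. It is known that a phantom scalar allows accelerated wormholes without conical singularities \cite{NT}, and that two black holes can be balanced, numerically, by a self-interacting scalar field \cite{HR}. To our knowledge, however, no exact solution is known in which a regular wormhole and a black hole stay at rest without struts. Here we find such solutions and use them to establish the following results.
\begin{enumerate}
\item[(A)] For every $M>0$ and $q>0$, and hence for every Wyman solution with $S>1$, there is a one-parameter family of static solutions with mass $M$ and charge $q$ that have two asymptotically flat ends and are analytic on and outside a single nondegenerate horizon.
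\item[(B)] If this horizon is far enough from the neck, the two ends are separated by a throat that obeys the strong flare-out condition. If, in addition, $10\,{\rm m}\leq q\leq10^{11}\,{\rm m}$, a human being can cross it in less than fifty days.
\item[(C)] A static axisymmetric solution on $\mathbb{R}\times S^2$ with two asymptotically flat ends has at most two nondegenerate horizons. Those with one or two horizons are exactly the solutions listed in Sec.~\ref{sec:balance}.
\end{enumerate}
By Yazadjiev's theorem, the horizon in (A) cannot be dispensed with when $S>1$.

We start in Sec.~\ref{sec:trav} with the conditions for a trip through a wormhole, and in Sec.~\ref{sec:wyman} we review Wyman's solution. Section~\ref{sec:worm} contains the construction and the proofs of (A) and (B). The precise form of (C) is stated and proved in Sec.~\ref{sec:unique}, and Sec.~\ref{sec:final} closes the paper. We set $G=1$, and also $c=1$ except when we discuss the trip.

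\section{Traversable wormholes}\label{sec:trav}

Following Refs.~\cite{HV,FA}, by a throat we mean a closed two-surface in a constant-time slice whose extrinsic curvature, $K_{ab}=-\frac12\partial g_{ab}/\partial n$, obeys
\begin{equation}
{\rm tr}(K)=0,\qquad \frac{\partial\,{\rm tr}(K)}{\partial n}<0. \label{flare}
\end{equation}
Here $n$ is the Gaussian normal coordinate and $g_{ab}$ is taken positive definite. The inequality is the strong flare-out condition.

Let $e^{U}$ be the norm of the static Killing vector, $l$ the proper distance along the path, $v$ the speed of the traveler relative to static observers, $\gamma$ the corresponding Lorentz factor and $g$ the gravity of the Earth. The requirements that Morris and Thorne place on a radial trip \cite{MT} are the following.
\begin{enumerate}
\item The traveler starts and stops at rest, at stations on opposite sides of the throat. At the stations $|U|\ll1$ and $c^2|dU/dl|\lesssim g$. Moreover $b/R\ll1$, where $R$ is the distance scale given by the areal radius and $b/R^3$ is the sectional curvature of the spatial plane orthogonal to the path. \label{c1}
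\item The trip lasts less than one year, both for the traveler and for the stations. \label{c2}
\item The acceleration felt by the traveler, $c^2|e^{-U}d(\gamma e^U)/dl|$, does not exceed $g$. \label{c3}
\item The eigenvalues of the tidal tensor in the frame of the traveler do not exceed $10^{-16}\,{\rm m}^{-2}$ in modulus. \label{c4}
\item The traveler does not couple strongly to the matter that supports the wormhole. \label{c5}
\end{enumerate}
The last item is a hypothesis about the matter. We adopt it by letting the scalar field interact only through gravity. Morris and Thorne also ask that there be no horizon anywhere. Our spacetimes do have one, but the path of the traveler stays far from it.

\section{Wyman's solution}\label{sec:wyman}

We use the signature $(+,-,-,-)$, with the sign of the Ricci tensor chosen so that ${\rm Ric}(u,u)$ is the trace of the tidal tensor of an observer $u$ and is positive for ordinary matter. The field equations of Ref.~\cite{FA} then read ${\rm Ric}=\mu\,dV\otimes dV$ and $\Box V=0$, with $V\approx1/r$ at infinity. For $\mu<0$ we put $\mu=-2q^2$ and $\Psi=qV$, so that
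\begin{equation}
{\rm Ric}=-2\,d\Psi\otimes d\Psi,\qquad \Box\Psi=0. \label{field}
\end{equation}
The mass and the charge of an end are defined by $U\approx-M/r$ and $\Psi\approx q/r$. Thus, prescribing $M$ and $q$ is the same as prescribing $M$ and $\mu$.

For $0<q<M$, Wyman's solution is
\begin{gather}
ds^2=W^Sdt^2-W^{-S}dr^2-r^2W^{1-S}d\Omega^2,\qquad \Psi=-\frac{q}{r_0}\ln W, \label{wyman}\\
W=1-\frac{r_0}{r},\qquad r_0=2\sqrt{M^2-q^2},\qquad S=\frac{M}{\sqrt{M^2-q^2}}>1 .
\end{gather}
Its throat lies at $r=(S+1)r_0/2$ \cite{FA}. Along a radial null geodesic with tangent $k$, the coordinate $r$ is an affine parameter and ${\rm Ric}(k,k)=-2q^2/[r(r-r_0)]^2$. Therefore $r_0$ is singular even when the curvature invariants vanish there \cite{MN}.

\section{A wormhole in equilibrium with black holes}\label{sec:worm}

\subsection{Coordinates $x$ and $y$}

We look for solutions in the Weyl form
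\begin{equation}
ds^2=e^{2U}dt^2-e^{-2U}\left[e^{2\nu}(d\rho^2+dz^2)+\rho^2d\varphi^2\right]. \label{weyl}
\end{equation}
Equations (\ref{field}) say that $U$ and $\Psi$ are axisymmetric solutions of the flat Laplace equation and that
\begin{equation}
\nu_\rho=\rho\left(U_\rho^2-U_z^2-\Psi_\rho^2+\Psi_z^2\right),\qquad
\nu_z=2\rho\left(U_\rho U_z-\Psi_\rho\Psi_z\right), \label{nu}
\end{equation}
where subscripts denote derivatives [see Eq.~(3.2) of Ref.~\cite{GV}]. The last two equations are locally integrable as a consequence of the first two.

As in the Weyl description of the Ellis wormhole \cite{Clement16,GV}, we use oblate coordinates with a scale $a>0$,
\begin{equation}
\rho=a\sqrt{(1+x^2)(1-y^2)},\qquad z=axy,\qquad x\in\mathbb{R},\quad -1\leq y\leq1. \label{oblate}
\end{equation}
The manifold $\mathbb{R}\times S^2$, with coordinates $(x,y,\varphi)$, covers flat space twice. The cover is branched along the ring $x=y=0$. The axis consists of two lines, $y=\epsilon=\pm1$, each of which runs from one end to the other. We label the points of either line by $\alpha=\arctan(z/a)$.

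It is also convenient to define $\chi=\arctan x$ and $\xi=s+i\theta$, where $x=\sinh s$ and $y=\sin\theta$. Then $\rho+iz=a\cosh\xi$ and $|\sinh\xi|^2=x^2+y^2$. The metric becomes
\begin{gather}
ds^2=e^{2U}dt^2-a^2e^{-2U}\left[e^{2\lambda}\left(\frac{dx^2}{1+x^2}+\frac{dy^2}{1-y^2}\right)+(1+x^2)(1-y^2)d\varphi^2\right], \label{metric}\\
\lambda=\nu+\ln|\sinh\xi|,
\end{gather}
and the Laplace equation becomes
\begin{equation}
\left[(1+x^2)f_x\right]_x+\left[(1-y^2)f_y\right]_y=0. \label{laplace}
\end{equation}
This is also the axisymmetric Laplace equation of the metric $dx^2+(1+x^2)d\Omega^2$, so it is regular on the whole of $\mathbb{R}\times S^2$. The function $\chi$ is a solution. The massless Ellis wormhole corresponds to $U=0$, $\Psi=\pi/2-\chi$ and $e^{2\lambda}=1+x^2$.

\subsection{The potentials}

A black hole is represented by a rod of density $1/2$ on the axis. The rod must be placed on only one of the two sheets, and for this we need the Green function of the branched space. It is classical \cite{Sommerfeld,Hobson} and has been used for electrostatics on the Ellis geometry \cite{KB,Linet}. We derive the form that we need.

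On the unit three-sphere $d\chi^2+\cos^2\!\chi\,d\Omega^2$, Eq.~(\ref{laplace}) is equivalent to $(\nabla^2-1)(f/\cos\chi)=0$. The distance $\Gamma$ on this sphere to the point $(\epsilon,\alpha)$ of the axis is given by
\begin{equation}
\cos\Gamma=\epsilon\,(\sin\chi\sin\alpha+y\cos\chi\cos\alpha).
\end{equation}
For any function $w(\Gamma)$ we have $(\nabla^2-1)(w/\sin\Gamma)=w''/\sin\Gamma$. Hence
\begin{equation}
u=H\cos\chi+\epsilon\left(\frac{\pi}{2}-\chi\right)\sin\alpha,\qquad H=\frac{\pi-\Gamma}{\sin\Gamma}, \label{u}
\end{equation}
solves Eq.~(\ref{laplace}). It is analytic everywhere except at $\Gamma=0$; in particular, it is analytic at $\Gamma=\pi$. The second term of $u$ has been chosen so that $u_x=0$ on the ring.

Take $n\geq1$ disjoint rods. The $j$th one lies on the line $y=\epsilon_j$ and occupies a compact interval $I_j\subset(-\pi/2,\pi/2)$ of values of $\alpha$, of length $\ell_j>0$. Our potentials are
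\begin{equation}
U=-\frac{1}{2\pi}\sum_{j=1}^n\int_{I_j}\frac{u\,d\alpha}{\cos\alpha}+\beta\left(\chi-\frac{\pi}{2}\right),\qquad
\Psi=\sigma\left(\frac{\pi}{2}-\chi\right), \label{pot}
\end{equation}
where $\beta$ and $\sigma\geq0$ are constants, and $u$ is evaluated with $\epsilon=\epsilon_j$ in the $j$th integral.

To see that the rods have the right density, put $z'=a\tan\alpha$ and $D^2=\rho^2+(z-z')^2$. From Eq.~(\ref{oblate}) one gets $D=a\sin\Gamma/(\cos\chi\cos\alpha)$. Therefore the first term of $u$ contributes
\begin{equation}
-\frac12\int\left(1-\frac{\Gamma}{\pi}\right)\frac{dz'}{D} \label{rod}
\end{equation}
to $U$. Near the rod, this is the Schwarzschild potential plus an analytic function.

\subsection{Regularity at the ring}\label{sec:ring}

In terms of $\xi$, Eqs.~(\ref{nu}) take the form
\begin{equation}
\lambda_\xi=\frac{2(\rho/a)\left(U_\xi^2-\Psi_\xi^2\right)+\frac12\cosh\xi}{\sinh\xi}. \label{lambda}
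\end{equation}
On the ring we have $\Gamma=\pi/2$ and $dH/d(\cos\Gamma)=1$, which gives $u_s=0$ and $u_\theta=\epsilon\cos\alpha$. It follows that, at $\xi=0$,
\begin{equation}
U_\xi=\frac{\beta+i\delta}{2},\qquad \Psi_\xi=-\frac{\sigma}{2},\qquad \delta\equiv\frac{1}{2\pi}\sum_j\epsilon_j\ell_j .
\end{equation}
Notice that $|\delta|<1/2$. The right-hand side of Eq.~(\ref{lambda}) is bounded near the ring if and only if its numerator vanishes there, that is, if and only if $\sigma^2=1+(\beta+i\delta)^2$. This amounts to
\begin{equation}
\beta\,\delta=0,\qquad \sigma=\sqrt{1+\beta^2-\delta^2}. \label{ring}
\end{equation}

Let us show that these conditions are also sufficient for regularity. Since $d\lambda$ is closed and bounded near $\xi=0$, its period around that point vanishes. Thus $\lambda$ is single valued on the strip $|\theta|<\pi/2$ and bounded near $\xi=0$. The Laplace equation implies $\partial_{\bar\xi}(\rho U_\xi^2)=-\rho_\xi|U_\xi|^2$, and likewise for $\Psi$. Using $\rho_\xi=\frac a2\sinh\xi$, we obtain, for $\xi\neq0$,
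\begin{equation}
\lambda_{ss}+\lambda_{\theta\theta}=\Psi_s^2+\Psi_\theta^2-U_s^2-U_\theta^2. \label{poisson}
\end{equation}
The source is analytic at $\xi=0$, and an isolated singularity of a bounded solution is removable. Hence $\lambda$, and with it the metric (\ref{metric}), is analytic on the ring.

\subsection{The behavior far from the neck}\label{sec:far}

For large $|x|$, each sheet is the exterior of a spheroid in flat space. There $U$ and $\Psi$ are harmonic and have finite limits, so they have ordinary multipole expansions in $r=(\rho^2+z^2)^{1/2}$. Equations (\ref{nu}) give $d\nu=O(r^{-3})$. Consequently, at each end $\nu$ has a limit that does not depend on the direction. If this limit is zero, the end is asymptotically flat; at $x\to-\infty$ one only has to rescale the coordinates by constant factors.

As $x\to+\infty$ we have $r\approx ax$ and $\Gamma\to\pi/2-\epsilon\alpha$, so that
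\begin{equation}
u\approx\frac{a}{r}\left[\frac{\pi/2+\epsilon\alpha}{\cos\alpha}+\epsilon\sin\alpha\right].
\end{equation}
Let $x_j^-<x_j^+$ be the values of $x$ at the endpoints of the $j$th rod. Integrating, we find
\begin{equation}
M=a\beta+\frac{a}{2\pi}\sum_j\left[B(x_j^+)-B(x_j^-)\right],\qquad q=a\sigma, \label{mass}
\end{equation}
where $B(x)=x(\pi/2+\arctan x)$. Since $B''=2/(1+x^2)^2$ and $B'(-\infty)=0$, the derivative $B'$ increases from $0$ to $\pi$.

\subsection{Regularity at the axis and at the horizons}\label{sec:horizon}

Near a point of the axis that is not on a rod, $U$ and $\Psi$ are analytic functions of $\rho^2$ and $z$. By Eqs.~(\ref{nu}), so is $\nu$, and $\nu$ is constant along the axis. The metric is regular there if and only if this constant is zero.

For the rods we adapt the treatment of distorted black holes by Geroch and Hartle \cite{GH}. Suppose that the $i$th rod has length $2m$ in $z$ and midpoint $z_c$. In its neighborhood we introduce prolate coordinates by $\rho^2=m^2(X^2-1)(1-Y^2)$ and $z-z_c=mXY$. We write
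\begin{equation}
U=\frac12\ln\frac{X-1}{X+1}+\hat U,\qquad \nu=\frac12\ln\frac{X^2-1}{X^2-Y^2}+\hat\nu ,
\end{equation}
where the first terms are the Schwarzschild potentials. According to Eq.~(\ref{rod}), $\hat U$ is obtained from Eq.~(\ref{pot}) by replacing $H$ with $-\Gamma/\sin\Gamma$ in the $i$th integral. Hence $\hat U$, like $\Psi$, is analytic in $\rho^2$ and $z$. Subtracting the Schwarzschild terms from Eqs.~(\ref{nu}), we arrive at
\begin{align}
d\hat\nu={}&2m^2(1-Y^2)\frac{\hat U_\rho}{\rho}\,dX+2m\hat U_z\,dY\nonumber\\
&+\frac12\left(\hat U_\rho^2-\hat U_z^2-\Psi_\rho^2+\Psi_z^2\right)d(\rho^2)
+2\rho\left(\hat U_\rho\hat U_z-\Psi_\rho\Psi_z\right)dz. \label{nuhat}
\end{align}
All the coefficients are analytic in $X$ and $Y$, and the second line vanishes along $X=1$ and along $Y=\pm1$. Therefore $\hat\nu$ is analytic, it is constant along $Y=\pm1$, and $\hat\nu-2\hat U$ is constant along the rod $X=1$. In particular, the value of $\nu$ on the axis above the rod exceeds its value below the rod by $2F_i$, where
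\begin{equation}
F_i=\hat U(z_c+m)-\hat U(z_c-m)\qquad(\rho=0). \label{Fdef}
\end{equation}

Suppose now that $\nu=0$ on both sides of the rod. The metric is
\begin{align}
ds^2={}&e^{2\hat U}\left[\frac{X-1}{X+1}\,dt^2-m^2e^{2\hat\nu-4\hat U}\,\frac{X+1}{X-1}\,dX^2\right]\nonumber\\
&-m^2(X+1)^2e^{-2\hat U}\left[\frac{e^{2\hat\nu}dY^2}{1-Y^2}+(1-Y^2)d\varphi^2\right].
\end{align}
The second bracket is an analytic metric on the sphere, because $\hat\nu$ vanishes at $Y=\pm1$. Let $C$ be the constant value of $e^{\hat\nu-2\hat U}$ at $X=1$. The first bracket is $C^2$ times the radial part of the Schwarzschild metric with time $t/C$, plus an analytic multiple of $dX^2$. Since $X$ is an analytic function of the Kruskal coordinates, the metric and the scalar field extend analytically through $X=1$. The rod is thus a regular Killing horizon, with surface gravity $1/(4mC)>0$.

The function $\nu$ is defined up to one additive constant, and the two lines of the axis share the same limit of $\nu$ at each end. We conclude that all struts can be removed if and only if $F_i=0$ for every rod. In that case both ends are asymptotically flat.

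\subsection{The balance conditions}\label{sec:balance}

We now evaluate $F_i$. Take a field point $(\epsilon',\alpha')$ and a source point $(\epsilon,\alpha)$ on the axis, and let $\Delta=\alpha'-\alpha\in(-\pi,\pi)$. Then $\chi=\epsilon'\alpha'$ and $\cos\Gamma=\epsilon\epsilon'\cos\Delta$. The function $H$ equals $\Delta/\sin\Delta$ if the points are on different lines and $(\pi-|\Delta|)/\sin|\Delta|$ if they are on the same line. In the regular part of the field of a rod on itself, it is replaced by $-\Delta/\sin\Delta$.

In all three cases $d(H\sin\Delta)/d\Delta=-\epsilon\epsilon'$, and so Eq.~(\ref{u}) yields
\begin{equation}
\frac{\partial u}{\partial\alpha'}=\cos\alpha\,\frac{d(H\cos\Delta)}{d\Delta}-\sin\alpha\left[\frac{d(H\sin\Delta)}{d\Delta}+\epsilon\epsilon'\right]
=\cos\alpha\,\frac{d(H\cos\Delta)}{d\Delta}. \label{du}
\end{equation}
Let us define
\begin{equation}
h(\Delta)=\frac{\Delta-\sin\Delta\cos\Delta}{\sin^2\Delta}.
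\end{equation}
This function is odd. It is also strictly increasing on $(-\pi,\pi)$, because $h'=2(1-\Delta\cot\Delta)/\sin^2\Delta>0$. In the three cases above, $-d(H\cos\Delta)/d\Delta$ is equal to $h(\Delta)$, to ${\rm sgn}(\Delta)\,h(\pi-|\Delta|)$ and to $-h(\Delta)$, respectively.

The last of these is odd, so its integral over $I_i\times I_i$ vanishes: a rod exerts no force on itself. We are left with
\begin{equation}
F_i=\epsilon_i\beta\ell_i+\frac{1}{2\pi}\sum_{j\neq i}\int_{I_i}d\alpha'\int_{I_j}d\alpha\;f_{ij}(\alpha'-\alpha), \label{F}
\end{equation}
where $f_{ij}(\Delta)=h(\Delta)$ for rods on different lines and $f_{ij}(\Delta)={\rm sgn}(\Delta)\,h(\pi-|\Delta|)$ for rods on the same line.

Suppose that one line carries more than one rod. Call $1$ the uppermost and $2$ the lowermost, and consider $F_1/\ell_1-F_2/\ell_2$. The terms with $\beta$ cancel. The rods on the same line give a strictly positive contribution to $F_1$ and a strictly negative one to $F_2$. The rods on the other line contribute a nonnegative amount to the difference, since $h$ is increasing and $I_1$ lies above $I_2$. Hence the difference is positive, and equilibrium is impossible. It follows that $n\leq2$.

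For $n=1$, Eq.~(\ref{F}) reduces to $\beta=0$. For $n=2$, with $\epsilon_1=1$ and $\epsilon_2=-1$, we have
\begin{equation}
F_1=\beta\ell_1+J,\qquad F_2=-\beta\ell_2-J,\qquad J=\frac{1}{2\pi}\int_{I_1}d\alpha'\int_{I_2}d\alpha\;h(\alpha'-\alpha).
\end{equation}
Because $h$ is odd and increasing, $J$ vanishes exactly when $I_1$ and $I_2$ have the same midpoint. The balanced configurations are therefore the following:
\begin{enumerate}
\item[(i)] one rod, of any length and in any position, with $\beta=0$;
\item[(ii)] one rod on each line, with $\ell_1\neq\ell_2$, the same midpoint in $\alpha$, and $\beta=0$;
\item[(iii)] one rod on each line, with $\ell_1=\ell_2$, arbitrary positions, and $\beta=-J/\ell_1$.
\end{enumerate}
In each case $\beta\delta=0$ holds automatically. With $\sigma$ given by Eq.~(\ref{ring}), Eqs.~(\ref{metric}), (\ref{pot}) and (\ref{lambda}) define a solution that is analytic on and outside its horizons and has two asymptotically flat ends. The constant in $\lambda$ is fixed by $\nu=0$ on the axis.

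\subsection{Choosing the values of $M$ and $S$}

In the rest of this section we consider the family (i), with the rod on the line $y=1$ between $x=x_1$ and $x=x_2$. Equations (\ref{ring}) and (\ref{mass}) become
\begin{equation}
\frac{M}{q}=\frac{B(x_2)-B(x_1)}{2\pi\sigma},\qquad a=\frac{q}{\sigma},\qquad
\sigma^2=1-\left(\frac{\arctan x_2-\arctan x_1}{2\pi}\right)^2 . \label{match}
\end{equation}
Fix any real $x_1$. As $x_2$ goes from $x_1$ to $\infty$, the difference $B(x_2)-B(x_1)$ increases from $0$ to $\infty$, while $\sigma$ decreases and stays above $\sqrt3/2$. Thus $M/q$ takes each positive value exactly once, and the second equation then determines $a$. For every $M>0$ and $q>0$ we obtain a family of solutions labeled by $x_1$, which proves (A). The Wyman parameter $S>1$ corresponds to $M/q=S/\sqrt{S^2-1}$.

\subsection{The throat}

Let $x_1\to\infty$ with $M$ and $q$ fixed. For $x\geq2$ we have $B'>3$, so Eq.~(\ref{mass}) gives
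\begin{equation}
aL\leq2.1\,M,\qquad L\equiv x_2-x_1. \label{L}
\end{equation}
Hence $\delta\to0$, $\sigma\to1$ and $a\to q$. On a compact subset of $\mathbb{R}\times S^2$, the function $u$ and its derivatives remain bounded, while $\int d\alpha/\cos\alpha\leq L/x_1\to0$. Therefore $U\to0$ and $\Psi\to\pi/2-\chi$, together with all their derivatives.

Away from the ring, Eqs.~(\ref{nu}) and the axis condition show that $\lambda$ converges smoothly to its Ellis value. Near the ring, the numerator of Eq.~(\ref{lambda}) converges smoothly and vanishes at $\xi=0$, so $\lambda_\xi$ converges uniformly. Interior estimates for Eq.~(\ref{poisson}) then give smooth convergence there as well. The limit of the spatial metric is $q^2[dx^2+(1+x^2)d\Omega^2]$.

In this limit the sphere $x=0$ is totally geodesic, and the spatial Ricci tensor has normal component ${}^{(3)}R_{nn}=-2/q^2$. The linearization of the minimal surface equation at this sphere is the operator $(-\nabla^2_{S^2}+2)/q^2$, which is positive and invertible. By the implicit function theorem, for all large $x_1$ there is a stable minimal sphere close to $x=0$, and it separates the two ends. On this sphere,
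\begin{equation}
\frac{\partial\,{\rm tr}(K)}{\partial n}=K_{ab}K^{ab}+{}^{(3)}R_{nn}\;\longrightarrow\;-\frac{2}{q^2}
\end{equation}
uniformly. Thus both conditions (\ref{flare}) hold when $x_1$ is large.

\subsection{Conditions \ref{c1}, \ref{c2}, \ref{c3} and \ref{c4}}

The trip is made along the line $y=-1$, which carries no rod, between stations at $x=100$ and $x=-100$. We assume that $10\,{\rm m}\leq q\leq10^{11}\,{\rm m}$ and that the position $z_1=ax_1$ of the black hole satisfies
\begin{equation}
z_1\geq\max\left\{10^4a,\ 10^4M,\ 4\times10^8\sqrt{M\times1\,{\rm m}}\right\}. \label{z1}
\end{equation}
This holds for all large $x_1$. It implies $\delta<10^{-8}$, so $a$ and $q$ agree to a much higher accuracy than we need.

\subsubsection{The field along the path}

On this line $\nu=0$ and $z=-ax$, and the induced metric is $e^{2U}c^2dt^2-e^{-2U}dz^2$. Writing $x'=\tan\alpha$ and $\omega=\arctan x+\arctan x'$, we obtain from Eqs.~(\ref{pot}) and (\ref{du})
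\begin{align}
U&=-\frac{1}{2\pi}\int_{x_1}^{x_2}\left[\frac{\omega}{x+x'}+\left(\frac\pi2-\chi\right)\frac{x'}{1+x'^2}\right]dx',\\
U_x&=\frac{1}{2\pi}\int_{x_1}^{x_2}\frac{\omega-\sin\omega\cos\omega}{(x+x')^2}\,dx',\\
U_{xx}&=\frac{1}{\pi}\int_{x_1}^{x_2}\left[\frac{1}{(1+x^2)^2(1+x'^2)}-\frac{\omega-\sin\omega\cos\omega}{(x+x')^3}\right]dx'.
\end{align}
During the trip $x+x'\geq x_1/2$, and both $\omega$ and $\omega-\sin\omega\cos\omega$ lie between $0$ and $\pi$. Hence $0\leq-U\leq3L/(2x_1)$, $|U_x|\leq2L/x_1^2$ and $|U_{xx}|\leq L/x_1^2$. With the help of Eq.~(\ref{L}), these bounds become
\begin{equation}
0\leq-U\leq\frac{4M}{z_1},\qquad |U_z|\leq\frac{5M}{z_1^2},\qquad |U_{zz}|\leq\frac{3M}{az_1^2}. \label{bounds}
\end{equation}

By axial symmetry, the tidal tensor of the traveler has one eigenvalue $E_\parallel$ along the path and a double eigenvalue $E_\perp$ across it. The first is given by the curvature of the induced two-metric, $|E_\parallel|=\frac12|(e^{2U})_{zz}|$, and does not depend on $v$. The second follows from the trace, $E_\parallel+2E_\perp=-2(\gamma v\Psi_l/c)^2$, which is a consequence of Eq.~(\ref{field}). Since $|\Psi_l|\leq1/[a(1+x^2)]$, Eqs.~(\ref{z1}) and (\ref{bounds}) give
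\begin{equation}
|E_\parallel|\leq\frac{4M}{az_1^2}\leq2.5\times10^{-18}\,{\rm m}^{-2},\qquad
|E_\perp|\leq\frac{\gamma^2v^2}{a^2c^2}+\frac{|E_\parallel|}{2}. \label{tidal}
\end{equation}

\subsubsection{Condition \ref{c1}}

Equations (\ref{z1}) and (\ref{bounds}) show that $|U|\leq4\times10^{-4}$ and $c^2|dU/dl|<0.3\,g$ along the whole path, and so at the stations. The diagonal components of Eq.~(\ref{field}) in the static frame show that the curvature of the plane orthogonal to the path is at most $\Psi_l^2+|E_\parallel|$ in modulus. With $R^2=a^2(1+x^2)$, the quantity that plays the role of $b/R$ is therefore bounded by $1/(1+x^2)+R^2|E_\parallel|$. At $x=\pm100$ this is less than $10^{-3}$.

\subsubsection{Conditions \ref{c2}, \ref{c3} and \ref{c4}}

Let $l$ now be the proper distance to the nearer station, so that $l\leq100.05\,a$. We choose the speed by
\begin{equation}
\gamma=1+\frac{Al}{c^2},\qquad A=\min\left\{\frac g2,\ \frac{a}{200\,{\rm s}^2}\right\}.
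\end{equation}
The traveler is at rest at both stations, and $\gamma<1.001$ throughout. The acceleration is at most $A+\gamma c^2|dU/dl|<g$, which is condition \ref{c3}.

Next, we have $2Al\leq\gamma^2v^2\leq201\,Aa$. The upper bound gives $\gamma^2v^2/(a^2c^2)<1.2\times10^{-17}\,{\rm m}^{-2}$. By Eq.~(\ref{tidal}), condition \ref{c4} is satisfied. The lower bound gives
\begin{equation}
\Delta\tau=\int\frac{dl}{\gamma v}\leq2\sqrt{\frac{200.1\,a}{A}}\leq\max\left\{401\,{\rm s},\ 41\sqrt{a/g}\right\}
\end{equation}
for the proper time of the trip. The time measured by the stations is less than $1.002\,\Delta\tau$. For $q\leq10^{11}\,{\rm m}$ both are shorter than fifty days, and condition \ref{c2} holds. This completes the proof of (B).

Since $q=M\sqrt{1-S^{-2}}$, for each $S>1$ the admissible masses span ten orders of magnitude. As an example, take one solar mass and $S=2$, so that $q\approx1.3\,{\rm km}$. Equation (\ref{z1}) then asks for $z_1\gtrsim1.6\times10^{10}\,{\rm m}$, and the trip takes about eight minutes.

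\section{Uniqueness}\label{sec:unique}

We now prove that the form (\ref{pot}) involves no loss of generality. Consider a static solution $ds^2=N^2dt^2-dl^2$ of Eqs.~(\ref{field}), with $\Psi$ independent of $t$, that has the following properties.
\begin{enumerate}
\item[(a)] The slice is $\mathbb{R}\times S^2$ with $n\geq1$ disjoint balls removed. The rotations of $S^2$ about a fixed axis preserve the balls, $dl^2$, $N$ and $\Psi$, and each ball meets the axis in one segment.
\item[(b)] The fields $dl^2$, $N$ and $\Psi$ are smooth up to the boundary spheres. On these spheres $N=0$ and $dN\neq0$, and elsewhere $N>0$.
\item[(c)] Each end has asymptotically Cartesian coordinates, on which the rotations act in the usual way. In them $dl^2$ tends to the flat metric, $N$ to a positive constant and $\Psi$ to a constant.
\end{enumerate}
We claim that, up to a rescaling of $t$, a shift of $\Psi$ and a change of its sign, the solution belongs to one of the families (i), (ii) and (iii). This is the precise form of (C). The first steps follow Carter's reduction for black holes \cite{Carter}.

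The Ricci tensor annihilates both Killing vectors, and $\partial_\varphi$ vanishes on the axis. Therefore the orbits are orthogonal to a family of two-surfaces, and $\rho=N|\partial_\varphi|$ is harmonic on the quotient surface $Q$ (see Sec.~7.1 of Ref.~\cite{Wald}). By (a) and (b), $Q$ is simply connected with a piecewise smooth boundary, and $\rho$ is positive inside $Q$ and zero on the boundary. By (c), each end of $Q$ is bi-Lipschitz to the exterior of a half-disk, so it is conformally a single boundary point.

Consequently, $Q$ can be mapped conformally onto the strip $|\theta|<\pi/2$, homeomorphically up to the boundary and with the ends at $s=\pm\infty$. A positive harmonic function on the strip that vanishes on both sides has the form $(c_+e^s+c_-e^{-s})\cos\theta$. Both coefficients are positive, because $\rho$ is unbounded at both ends. After a translation of $s$ we have $\rho=a\cosh s\cos\theta$. We thus recover Eqs.~(\ref{oblate}) and (\ref{metric}) with $U=\ln N$, and the horizons are $n$ disjoint rods. We normalize $U\to0$ and $\Psi\to0$ as $x\to+\infty$.

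Let $U_0$ be the potential (\ref{pot}) of these rods with $\beta=0$. The difference $U-U_0$ solves Eq.~(\ref{laplace}) off the axis. It is bounded near the points of the axis that are not on a rod. It is also bounded near the interior points of a rod, because $U-\ln\rho=-\ln|\partial_\varphi|$ and $U_0-\ln\rho$ are bounded there. A line is a removable set for bounded harmonic functions in three dimensions, so $U-U_0$ is harmonic except possibly at the endpoints of the rods.

Near an endpoint, both $U$ and $U_0$ lie between $\ln\rho-{\rm const}$ and a constant. The mean value property, applied to balls whose radius is half the distance to the endpoint, shows that $U-U_0$ grows at most like the logarithm of this distance. Such a singularity is removable. Hence $U-U_0$ is harmonic on the whole of $\mathbb{R}\times S^2$ and has a limit at each end. By the maximum principle, it is a multiple of $\chi-\pi/2$. The same conclusion holds for $\Psi$, which is locally bounded.

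The potentials therefore have the form (\ref{pot}). Smoothness of the metric at $\xi=0$ implies Eq.~(\ref{ring}), and smoothness on the axis implies $F_i=0$ for every $i$. The claim now follows from Sec.~\ref{sec:balance}.

\section{Final remarks}\label{sec:final}

We have shown that the naked singularity of the Wyman wormhole, and its unsuitability for human travel, are not forced by the values of $M$ and $S$. Every pair with $M>0$ and $S>1$ is also realized by a wormhole with two asymptotically flat ends that is regular on and outside a horizon. For every $S>1$ and a wide range of masses, this wormhole can be crossed by humans. The reason is easy to see when $x_1$ is large. The mass is then carried by the black hole, which has no scalar charge, and the charge is carried by the neck, which has almost no mass. The two bodies exert no net force on each other, and the traveler does not have to descend into a deep gravitational potential.

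Wyman's own wormhole is closely related to these solutions. The transformation $U\to SU+\sqrt{S^2-1}\,\Psi$, $\Psi\to-S\Psi-\sqrt{S^2-1}\,U$ leaves $\nu$ unchanged \cite{GV}. Applied to the family (i), it keeps the ring and the axis regular but turns the horizon into a singular rod. If we then let $a\to0$ with the rod fixed in the region $z>0$, the sheet $x>0$ tends to the solution (\ref{wyman}).

Two limitations should be kept in mind. First, the traveler has been treated as a test body on a static background. The Ellis-Bronnikov wormhole is linearly unstable \cite{GGS}, and we expect the same of the present solutions, although we have not studied their perturbations. Second, the bound $n\leq2$ has been proved for axisymmetric solutions with the topology of Sec.~\ref{sec:unique}. Whether a wormhole without this symmetry can hold more black holes in equilibrium remains to be seen.

\end{document}
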